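\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Floer cohomology of toric fibers]
{Floer cohomology of Lagrangian torus fibers\\
in Fano toric manifolds\\ by differentiation in the holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cho and Oh that a torus fiber of a Fano toric manifold, twisted by a flat line bundle, has the Floer cohomology of a torus at the critical points of the superpotential and has none elsewhere. Both statements follow from differentiating the identity $\delta^2=W-W'$ with respect to the holonomy. The argument takes place in the Hamiltonian invariant Floer complex itself. It uses no Floer product, no spectral sequence, and no comparison with a Morse--Bott or pearl complex. We also give direct proofs of the classification and regularity of the holomorphic discs, and of the corresponding statement for the Bott--Morse Floer cohomology.
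\end{abstract}

\maketitle

\section{Introduction}

The Floer cohomology of a Lagrangian submanifold \cite{F1} agrees with its ordinary cohomology in the exact case \cite{F2}. In the presence of holomorphic discs it is harder both to define \cite{O1,FOOO1} and to compute. Extending Cho's work on the Clifford torus \cite{C1}, Cho and Oh \cite{CO} computed it for all torus fibers of Fano toric manifolds, and found the answer predicted by the Landau--Ginzburg mirror of Hori and Vafa \cite{HV}. The purpose of this paper is to give a simpler proof of their theorem.

Let $(X,\omega,J_0)$ be a compact K\"ahler toric manifold with moment polytope
$$
P=\{x\in\RR^n \mid \ell_j(x):=\la x,v_j\ra-\lambda_j\ge 0,\ j=1,\dots,N\},
$$
where the $v_j\in\ZZ^n$ are the primitive inward normals. Let $L$ be the fiber over $A\in\operatorname{int}P$, with the spin structure of its invariant framing. A vector $b\in\CC^n$ determines a flat line bundle on $L$ with holonomy $e^{\la b,\gamma\ra}$ along $\gamma\in H_1(L;\ZZ)=\ZZ^n$. The unitary bundles of \cite{CO} are those with $b=i\nu$, $\nu\in\RR^n$. In the Novikov field $\Lambda=\{\sum a_kT^{r_k}\mid a_k\in\CC,\ r_k\to\infty\}$ put
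$$
z_j=e^{\la b,v_j\ra}\,T^{2\pi\ell_j(A)},\qquad
W(b)=\sum_j z_j,\qquad
Z=\frac{\partial W}{\partial b}=\sum_j z_jv_j\in\Lambda^n .
$$
We set the grading parameter $q$ of \cite{CO} equal to $1$; it can be restored from the degrees.

\begin{theorem}[Cho--Oh]\label{main}
\begin{enumerate}
\item Every holomorphic disc with boundary on $L$ has the form $u=p\cdot\prod_jB_j^{v_j}$, where $p\in L$ and the $B_j$ are finite Blaschke products. If $d_j=\deg B_j$, its Maslov index is $2\sum d_j$ and its area is $2\pi\sum d_j\ell_j(A)$. It is Fredholm regular.
\end{enumerate}
Suppose now that $X$ is Fano.
\begin{enumerate}
\setcounter{enumi}{1}
\item The obstruction cycle of $(L,b)$ is $W(b)[L]$.
\item The adapted Floer cohomology $HF^{ad}(L,b)$ is well defined and invariant under Hamiltonian isotopy, and the Bott--Morse Floer cohomology $HF^{BM}(L,b)$ is well defined. Both are isomorphic to $H^*(L;\Lambda)$ if $Z=0$, and both vanish if $Z\neq0$.
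\item After the substitution $T^{2\pi}=e^{-1}$, the group $HF^{BM}(L,i\nu)$ is isomorphic to $H^*(L;\CC)$ if $\Theta=A-i\nu$ is a critical point of
$$
W_{HV}(\Theta)=\sum_j\exp\big(\lambda_j-\la\Theta,v_j\ra\big),
$$
and vanishes otherwise. Counted with multiplicity, $W_{HV}$ has $\chi(X)$ critical points modulo $2\pi i\ZZ^n$.
\end{enumerate}
\end{theorem}

The heart of the theorem is (3). The proofs of it known to us begin by replacing the Floer complex with a Morse--Bott or pearl model, so that a comparison theorem is needed to return to Lagrangian intersections. They then identify the contribution of the index two discs to the differential, and finally deal with the higher terms. Cho and Oh do the last step by a dimension count and a spectral sequence. The now standard proof constructs the Floer product and uses the Leibniz rule together with the fact that $H^1(L)$ generates $H^*(L)$; see Cho \cite{C2,C3}, Biran--Cornea \cite{BC1,BC2} and Fukaya--Oh--Ohta--Ono \cite{FOOO2}.

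Our computation of $HF^{ad}$ omits all of these steps. Put different holonomies $b,b'$ on the two sides of the strip. The identity by which Floer cohomology is defined in the first place reads $\delta^2=\pm(W(b)-W(b'))$. Its derivative in $b_\alpha$ at $b=b'$ is
\begin{equation}\label{eq:key}
\delta K_\alpha+K_\alpha\delta=\pm Z_\alpha\cdot\id,\qquad K_\alpha=\partial\delta/\partial b_\alpha .
\end{equation}
If $Z\ne0$, this contracts the complex. If $Z=0$, the leading term of $\delta$ lowers the degree and anticommutes with the leading terms of the $K_\alpha$. The latter behave like exterior multiplication by the $d\theta_\alpha$, and this forces $\delta=0$. We never have to find a single strip that meets the toric divisor. The Bott--Morse group is computed separately in section \ref{sec:BM}, in half a page, and the isomorphism $HF^{ad}\cong HF^{BM}$ comes out as a consequence.

Several ingredients are due to others. The closest work is that of Cho, Hong and Lau \cite{CHL}, who regard the Floer complex with variable holonomy as a matrix factorization and compute its leading terms for toric fibers with the pearl complex, and that of Smith \cite{Sm}, who analyzes such filtered factorizations by spectral sequences. That the derivatives of a potential act null-homotopically on its factorizations is standard (see \cite{Dy}), and operators like $K_\alpha$ give the $H_1$-action in Heegaard Floer homology \cite{OS}. What we have not found elsewhere is the use of \eqref{eq:key} to prove \emph{non-vanishing}, in place of the product. For the discs, the use of the anticanonical divisor and the maximum principle follows Auroux \cite{Au}. Evans and Lekili \cite{EL} observed that the group action implies regularity; our variant avoids the splitting theorem for Riemann--Hilbert problems on which they rely.

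\section{Compact toric manifolds}\label{sec:toric}

We recall the standard facts that we need \cite{Fu,Gu}. Let $x:X\to P$ be the moment map, let $D_j=\{\ell_j(x)=0\}$, and let $D=\bigcup D_j$. Identify $X\setminus D$ with $(\CC^*)^n$, with coordinates $w_\alpha=e^{\rho_\alpha+i\theta_\alpha}$, in such a way that $L=\{\rho=0\}$. For $t\in\CC^*$ and $v\in\ZZ^n$ write $t^v=(t^{v^1},\dots,t^{v^n})$.

A vertex of $P$, with normals $v_{j_1},\dots,v_{j_n}$ and dual basis $m_1,\dots,m_n$, gives a chart $\CC^n\subset X$ with coordinates $w^{m_1},\dots,w^{m_n}$. In this chart $L$ is the standard torus and the $D_{j_k}$ are the coordinate hyperplanes. Hence
\begin{equation}\label{eq:div}
\operatorname{div}(w^m)=\sum_j\la m,v_j\ra D_j\qquad(m\in\ZZ^n).
\end{equation}
The vector fields $\xi_\alpha=\partial/\partial\theta_\alpha$ are holomorphic sections of $(TX,J_0)$. They form a real frame of $TL$ and a complex frame off $D$, and $\xi_1\wedge\dots\wedge\xi_n$ vanishes to first order along each $D_j$.

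On $X\setminus D$ we have $\omega=d\eta$, where $\eta=\la x-A,d\theta\ra$ vanishes on $L$. Since $\omega$ is K\"ahler, $x-A=\nabla F(\rho)$ for a strictly convex function $F$ with minimum $F(0)=0$. Thus $F$ is proper and plurisubharmonic on $X\setminus D$, and $\eta=-dF\circ J_0$. Therefore
$$
M=\{F\le1\}
$$
is a Liouville domain with $J_0$-convex boundary. The coordinates $(x-A,\theta)$ identify it with a neighborhood of the zero section in $T^*L$.

\section{Adapted Floer cohomology of the fibers}\label{sec:floer}

In this section $X$ is Fano. We use the following two facts, which are proved in sections \ref{sec:discs} and \ref{sec:reg}.

\smallskip
\noindent{\bf [Discs]} {\it Non-constant holomorphic discs on $L$ have Maslov index at least $2$. Those of index $2$ are regular, evaluation at a boundary point is a submersion on them, and their weighted count through any point of $L$ is $W(b)$.}

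\smallskip
\noindent{\bf [Spheres]} {\it No $J_0$-holomorphic sphere of Chern number $1$ meets $L$.}
\smallskip

Choose a K\"ahler form representing $c_1(X)$. Let $\CJ$ be a contractible neighborhood of $J_0$ in the space of $\omega$-compatible almost complex structures, so small that this form tames all its members. Then non-constant $J$-holomorphic spheres have positive Chern number for all $J\in\CJ$.

Let $H$ be a time-dependent Hamiltonian whose time-one chords from $L$ to $L$ are non-degenerate, and let $J(t)$ be a path in $\CJ$ with $J(0)=J(1)=J_0$. We consider finite energy strips
\begin{equation}\label{eq:floer}
\partial_su+J(t)\big(\partial_tu-X_H\big)=0,\qquad u(s,0),\,u(s,1)\in L .
\end{equation}
Put $\phi=(\phi_H^1)^{-1}$. The substitution $u\mapsto(\phi^t_H)^{-1}u$ turns these into holomorphic strips between $L$ and $\phi(L)$ for a path of structures from $J_0$ to $\phi_*J_0$. This is the adapted setting of \cite{CO}, and every $\phi$ with $\phi(L)$ transverse to $L$ occurs.

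For a strip $u$, let $E(u)$ be its energy and put $\gamma_k(u)=\frac1{2\pi}\int_{u(\cdot,k)}d\theta\in\RR^n$ for $k=0,1$. On the $\Lambda$-vector space $CF$ spanned by the chords define
\begin{equation}\label{eq:delta}
\delta(b,b')\,c=\sum_u\pm\,e^{\la b,\gamma_0(u)\ra-\la b',\gamma_1(u)\ra}\,T^{E(u)}\,c' ,
\end{equation}
where $u$ runs over the index one strips from $c$ to any chord $c'$, modulo translation. The signs are determined by the spin structure.

\begin{prop}\label{prop:floer}
For generic $J(t)$ the operator \eqref{eq:delta} is defined, and
\begin{equation}\label{eq:square}
\delta(b,b')^2=\pm\big(W(b)-W(b')\big)\id,
\end{equation}
with a sign that depends only on conventions. The cohomology $HF^{ad}(L,b)$ of $\delta(b,b)$ is independent of $H$ and $J(t)$.
\end{prop}

\begin{proof}
This is the standard construction of Floer and Oh \cite{F1,O1}; see \cite{FHS} for transversality and \cite{C1,FOOO1}, \cite[\S2]{CHL} for signs and holonomies. We have only to check which bubbles occur.

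Every disc or sphere bubble carries index at least $2$. Regular strips and continuation solutions have index at least $0$, or at least $-1$ in a generic one-parameter family of continuation data. So no bubbling occurs for strips of index one, or in the spaces of dimension at most one that define continuation maps and their homotopies.

For strips of index two, bubbling leaves a stationary strip at a chord $c$ together with a single bubble of index $2$. Spheres of Chern number $1$ are simple. For generic $J(t)$ they sweep out a set of codimension at least $2$ in $(0,1)\times X$, which misses the graph of $c$. At $t=0,1$ they are excluded by [Spheres]. There remain the index two discs through $c(0)$ and through $c(1)$. By [Discs] they can be glued, and they contribute $W(b)$ and $W(b')$ with opposite signs.
\end{proof}

The only computation of a Floer group that we quote is the classical one, in which there are no discs. See \cite{F2}, and \cite{Ab}, \cite[\S2]{Kr} for signs and local coefficients.

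\begin{theorem}[Floer]\label{thm:exact}
Let $L$ be a closed exact spin Lagrangian in a Liouville domain, and let $\CE$ be a local system of finite-dimensional complex vector spaces on $L$. The Floer cohomology of $L$ with itself, twisted by $\CE$ along one side of the strips, is isomorphic to $H^*(L;\CE)$.
\end{theorem}

\section{Index, area and classification of holomorphic discs}\label{sec:discs}

Here $X$ need not be Fano.

\begin{lemma}[Index and area formulas]\label{lem:top}
Let $u:(D^2,\partial D^2)\to(X,L)$ be any continuous map, and let $d_j=u\cdot D_j$. Then
$$
\mu(u)=2\sum_jd_j,\qquad[\partial u]=\sum_jd_jv_j,\qquad\omega(u)=2\pi\sum_jd_j\ell_j(A).
$$
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth and meets $D$ transversely at smooth points. The section $\xi_1\wedge\dots\wedge\xi_n$ of $\det u^*TX$ spans $\det TL$ along the boundary and has $\sum d_j$ zeros, counted with sign. This gives the first formula. Along a small circle around an intersection with $D_j$ of sign $\pm$, the angle $\theta$ changes by $\pm2\pi v_j$. This gives the second. As the circle shrinks, the integral of $\eta$ over it tends to $\pm2\pi\la x-A,v_j\ra=\mp2\pi\ell_j(A)$. Stokes' theorem gives the third.
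\end{proof}

A non-constant holomorphic sphere through a point of $L$ can be viewed as a disc with constant boundary. Its numbers $d_j$ are non-negative, are not all zero, and satisfy $\sum d_jv_j=0$. So its Chern number $\sum d_j$ is at least $2$, which proves [Spheres].

\begin{theorem}[Classification]\label{thm:class}
Let $u:(D^2,\partial D^2)\to(X,L)$ be holomorphic, and let $B_j$ be a Blaschke product with zero divisor $u^*D_j$. Then $u=p\cdot\prod_jB_j^{v_j}$ for some $p\in L$.
\end{theorem}

\begin{proof}
By \eqref{eq:div}, the function $(w_\alpha\circ u)/\prod_jB_j^{v_j^\alpha}$ has no zeros or poles in the disc. It has modulus one on the boundary, so it is a constant of modulus one.
\end{proof}

Homogeneous coordinates $y_j$ on $X$ satisfy $w^m=\prod_j y_j^{\la m,v_j\ra}$. So the theorem says that $u$ lifts to $y_j=c_jB_j$ with $c_j\in\CC^*$, which is the form given in \cite{CO}.

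\section{Fredholm regularity and the discs of index two}\label{sec:reg}

\begin{theorem}[Regularity]\label{thm:reg}
Every holomorphic disc $u$ with boundary on $L$ is Fredholm regular.
\end{theorem}

\begin{proof}
The linearized operator is $\bar\partial:W^{1,p}(u^*TX,u^*TL)\to L^p(\Lambda^{0,1}\otimes u^*TX)$, with $2<p<\infty$. It is Fredholm, so its image is closed. A smooth $(0,1)$-form supported away from the finite set $u^{-1}(D)$ can be written as $\sum a_\alpha\xi_\alpha$ with scalar forms $a_\alpha$. The scalar equation $\bar\partial g_\alpha=a_\alpha$ has a solution that is real on $\partial D^2$, and then $\bar\partial\sum g_\alpha\xi_\alpha=\sum a_\alpha\xi_\alpha$. Such forms are dense in $L^p$, so the operator is onto.
\end{proof}

This completes the proof of Theorem \ref{main}(1). In particular, non-constant discs have index at least $2$. Up to reparametrization, the discs of index $2$ are
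\begin{equation}\label{eq:basic}
z\longmapsto p\cdot z^{v_j},\qquad p\in L,\quad j=1,\dots,N.
\end{equation}
Denote their classes by $\beta_j$. If $X$ is Fano, then by [Spheres] a stable disc of index $2$ has no sphere component. So the evaluation map $\CM_1(\beta_j)\to L$ is a diffeomorphism.

In a suitable chart of section \ref{sec:toric}, the disc \eqref{eq:basic} is $(p_1z,p_2,\dots,p_n)$, and the framing of $L$ differs from the standard one by a constant matrix. Hence the degree of the evaluation map does not depend on $j$ or $X$. It is $+1$ in the usual conventions \cite{C1}. By Lemma \ref{lem:top} the weight of $\beta_j$ is $z_j$, which proves [Discs]. For $\mu(\beta)\ge4$ the chain $\CM_1(\beta)\to L$ has dimension greater than $n$, so it vanishes as a current. This proves Theorem \ref{main}(2).

\section{Computation of the adapted Floer cohomology}\label{sec:comp}

Let $X$ be Fano. Take $H=\varepsilon\chi\sum_\alpha\cos\theta_\alpha$, where $\chi$ is supported in $\operatorname{int}M$ and equals $1$ near $L$. For small $\varepsilon>0$ the chords are the constant paths at the $2^n$ critical points of $H|_L$. The Morse index (of $H|_L$ or $-H|_L$, according to convention) grades them, so that
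$$
CF=CF^0\oplus\dots\oplus CF^n,\qquad\dim CF^k=\binom nk .
$$
Take $J(t)$ equal to $J_0$ outside a compact subset of $\operatorname{int}M$, and otherwise generic. This suffices for Proposition \ref{prop:floer}, because every strip, and every sphere that meets a chord, passes through a neighborhood of $L$.

A strip $u$ from $c$ to $c'$ closes up to a disc with boundary on $L$. It is holomorphic near $D$, so the numbers $d_j=u\cdot D_j$ are non-negative, and they all vanish only if $u$ misses $D$. Up to homotopy, $u$ is a path in $L$ with this disc attached. Lemma \ref{lem:top} therefore gives
\begin{equation}\label{eq:ind}
\begin{split}
\operatorname{ind}u&=\deg c'-\deg c+2\sum d_j,\\
E(u)&=2\pi\sum d_j\ell_j(A)\pm\big(H(c)-H(c')\big).
\end{split}
\end{equation}
We remove the last term from the weights by rescaling the generators by powers of $T$. Strips of index one have bounded $\sum d_j$, hence bounded energy, so \eqref{eq:delta} is a finite sum. Put
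$$
\delta=\delta(b,b),\qquad K_\alpha=\frac{\partial}{\partial b_\alpha}\delta(b,b')\Big|_{b'=b}.
$$
Differentiating \eqref{eq:square} gives \eqref{eq:key}. Sort the strips by $r=\sum d_j$, and write accordingly
$$
\delta=\sum_{r\ge0}\delta_r,\qquad K_\alpha=\sum_{r\ge0}K_{\alpha,r}.
$$
By \eqref{eq:ind}, the operators $\delta_r$ and $K_{\alpha,r}$ have degree $1-2r$.

\begin{lemma}\label{lem:classical}
We have $\delta_0=0$ and $\bigcap_\alpha\ker K_{\alpha,0}=CF^n$.
\end{lemma}

\begin{proof}
The strips with $r=0$ miss $D$, so they stay in $M$ by the maximum principle for $F$. Thus they are exactly the Floer strips of the exact Lagrangian $L\subset M$. They have $\gamma_0=\gamma_1$, because $d\theta$ is closed on $M$. So $\delta_0$ counts them with weight $\pm1$, and $K_{\alpha,0}$ counts them with weight $\pm\gamma_0^\alpha$. In particular we may work over $\CC$. By Theorem \ref{thm:exact} the cohomology of $\delta_0$ has dimension $2^n=\dim CF$. Hence $\delta_0=0$.

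Let $R=\CC[\tau_1,\dots,\tau_n]/\mathfrak m^2$, where $\mathfrak m=(\tau_1,\dots,\tau_n)$. Let $\CE$ be the local system with fiber $R$ whose transport along a path $\gamma$ is $1+\frac1{2\pi}\int_\gamma\la\tau,d\theta\ra$. The Floer complex of $L\subset M$ with coefficients in $\CE$ is
$$
\Big(CF\otimes R,\ \sum\tau_\alpha K_{\alpha,0}\Big).
$$
On the other hand, $H^*(L;\CE)$ is computed by the invariant forms
$$
\Big({\textstyle\bigwedge^*}\CC^n\otimes R,\ \pm\tfrac1{2\pi}\sum\tau_\alpha\,d\theta_\alpha\wedge\Big).
$$
Indeed, this holds for the trivial local systems $\mathfrak m\CE$ and $\CE/\mathfrak m\CE$, and the five lemma applies. The two complexes have the same dimension, and by Theorem \ref{thm:exact} so do their cohomologies. Hence their differentials have the same rank.

The first rank is $2^n-\dim\bigcap\ker K_{\alpha,0}$. The second is $2^n-1$, since only the top degree forms are killed by every $d\theta_\alpha\wedge$. So $\bigcap\ker K_{\alpha,0}$ is a line. It contains $CF^n$, because $K_{\alpha,0}$ raises the degree.
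\end{proof}

\begin{theorem}\label{thm:ad}
If $Z\neq0$, then $(CF,\delta)$ is acyclic. If $Z=0$, then $\delta=0$.
\end{theorem}

\begin{proof}
If $Z_\alpha\ne0$, then by \eqref{eq:key} the operator $\pm K_\alpha/Z_\alpha$ is a contracting homotopy.

Suppose that $Z=0$ and $\delta\ne0$. Let $r$ be the least index with $\delta_r\neq0$. Then $r\ge1$ by Lemma \ref{lem:classical}. The part of \eqref{eq:key} of degree $2-2r$ is
$$
\delta_rK_{\alpha,0}+K_{\alpha,0}\delta_r=0 .
$$
Choose a homogeneous element $a$ of the largest possible degree with $\delta_ra\neq0$. Since $K_{\alpha,0}a$ has larger degree, we get $K_{\alpha,0}\delta_ra=-\delta_rK_{\alpha,0}a=0$ for every $\alpha$. By Lemma \ref{lem:classical}, $\delta_ra\in CF^n$. But $\delta_ra$ has degree $\deg a+1-2r<n$, a contradiction.
\end{proof}

Together with Proposition \ref{prop:floer}, this proves Theorem \ref{main}(3) for $HF^{ad}$. Since all the sums are finite, the same proof applies to this complex after the substitution $T^{2\pi}=e^{-1}$.

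\section{Computation of the Bott--Morse Floer cohomology}\label{sec:BM}

We recall the definition used in \cite{CO}. One takes a complex $C$ of currents on $L$, given by smooth singular chains, which computes $H_*(L)$ and is preserved by the operations
$$
\delta_\beta Q=\big(\CM_2(\beta)\,{}_{ev_1}\!\!\times_L Q,\ ev_0\big).
$$
Here $\CM_2(\beta)$ is the space of stable $J_0$-holomorphic discs with two boundary marked points, and $\delta_\beta$ raises the dimension by $\mu(\beta)-1$. The differential on $C\otimes\Lambda$ is
$$
\delta^{BM}=(-1)^n\partial+\sum_{\beta\ne0}e^{\la b,\partial\beta\ra}T^{\omega(\beta)}\delta_\beta .
$$

The classes with $\mu(\beta)\ge4$ are removed by the dimension count of \cite{CO}, which goes as follows. Since $X$ is Fano, the disc components of a stable disc in class $\beta$ meet at most $\mu(\beta)/2$ of the $D_j$. By Theorem \ref{thm:class}, its boundary lies in one orbit of the subtorus generated by the corresponding $v_j$. So $\delta_\beta Q$ is carried by a set of dimension at most $\dim Q+\mu(\beta)/2$. This is less than $\dim Q+\mu(\beta)-1$, so the current vanishes.

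By \eqref{eq:basic}, $\delta_{\beta_j}Q$ is, up to sign, the chain
$$
S_jQ:S^1\times Q\to L,\qquad(t,p)\mapsto t^{v_j}\cdot p .
$$
As in section \ref{sec:reg}, the sign does not depend on $j$. With the conventions of \cite{C1},
$$
(-1)^n\delta^{BM}=\partial+\sum_jz_jS_j .
$$
As operators on currents, $\partial S_j=-S_j\partial$ and $S_jS_k=-S_kS_j$. Hence $(\delta^{BM})^2=0$.

We now test against invariant forms, a device taken from \cite{FOOO2}. Let $I(Q)\in H_*(L;\CC)=\bigwedge^*\CC^n$ be the class on which every invariant form has the same integral as on $Q$. Then $I\partial=0$ by Stokes' theorem, and $IS_j=v_j\wedge I$ by Fubini's theorem. So $I$ is a chain map
\begin{equation}\label{eq:I}
\Big(C\otimes\Lambda,\ \partial+\sum z_jS_j\Big)\longrightarrow\Big({\textstyle\bigwedge^*}\CC^n\otimes\Lambda,\ Z\wedge\Big).
\end{equation}

This map is a quasi-isomorphism. To see this, write the differential of its cone as $d_-+d_+$, where $d_+$ collects the terms containing the $z_j$, so that $d_\pm$ has degree $\pm1$. The part $d_-$ is acyclic, because $I$ induces the identity on $H_*(L)$. The lowest component of a cycle is $d_-$-closed, hence $d_-$-exact, so subtracting a boundary raises the lowest degree. Since the degrees are bounded, every cycle is a boundary.

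Finally, $Z\wedge$ is zero if $Z=0$. Otherwise it is contracted by the interior product with any covector taking the value $1$ on $Z$. This completes the proof of Theorem \ref{main}(3).

\section{Comparison with the Hori--Vafa superpotential}\label{sec:HV}

Section \ref{sec:BM} applies unchanged over $\CC$ when $T^{2\pi}=e^{-1}$. For $b=i\nu$ and $\Theta=A-i\nu$ we then have $z_j=\exp(\lambda_j-\la\Theta,v_j\ra)$. Hence
$$
W(b)=W_{HV}(\Theta),\qquad Z=-\partial W_{HV}/\partial\Theta .
$$
This proves the first assertion of Theorem \ref{main}(4).

For the count, which \cite{CO} takes from \cite{HV}, we use Kouchnirenko's theorem \cite[Th\'eor\`eme III]{Ko}. Suppose that the Newton polytope $\Delta$ of a Laurent polynomial contains $0$ in its interior, and that no truncation to a proper face has a critical point in $(\CC^*)^n$. The theorem says that the polynomial then has $n!\operatorname{vol}\Delta$ critical points in $(\CC^*)^n$, counted with multiplicity.

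We apply it to $W_{HV}$ in the variables $e^{-\Theta_\alpha}$, so that $\Delta$ is the convex hull of the $v_j$. As $X$ is Fano, the facets of $\Delta$ are the simplices spanned by the bases of $\ZZ^n$ attached to the vertices of $P$. Each truncation thus has linearly independent exponents, so it has no critical point. Moreover $n!\operatorname{vol}\Delta$ is the number of vertices of $P$, which is $\chi(X)$. The proof of Theorem \ref{main} is complete.

\begin{remark}
A critical point corresponds to a fiber with a unitary bundle only if $\operatorname{Re}\Theta\in\operatorname{int}P$, and this can fail. Take the Hirzebruch surface with normals $(1,0)$, $(0,1)$, $(0,-1)$, $(-1,1)$ and all $\lambda_j=-\kappa$. For every $\kappa>0$, the critical points are $(e^{-\Theta_1},e^{-\Theta_2})=(y,y^2)$ with $y^4+y^3=1$. No root has $|y|=1$, so for small $\kappa$ none of them lies over $P$. The number $\chi(X)$ in the abstract of \cite{CO} must therefore be read as in Theorem \ref{main}(4).
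\end{remark}

\section{Discussion}

The computation of $HF^{ad}$ rests on the analysis that defines Floer cohomology, on Theorem \ref{thm:exact}, and on the list \eqref{eq:basic} of discs of index two. Discs of higher index play no part in it. The isomorphism $HF^{ad}\cong HF^{BM}$ is obtained by computing both sides, and we make no claim that it is canonical.

We kept the path $J(t)$ inside $\CJ$. No such condition is stated in \cite{CO}, but the dimension count invoked there needs some condition that controls sphere bubbles along the path. The restriction excludes no Hamiltonian diffeomorphism, and it does not change $HF^{ad}$, which is by definition the common isomorphism class of the groups involved. As in \cite{CO}, Hamiltonian invariance is asserted over $\Lambda$ and not after the substitution $T^{2\pi}=e^{-1}$, and the Floer theoretic statements are confined to the Fano case.

\end{document}
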